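# Short proofs for buffered control of opacity in timed automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under buffered observations, an attacker sees the observable actions of a timed automaton in order, but dates them only up to a time unit. André, Dépernet and Lefaucheux classified the problem of finding a sequential control strategy that ensures opacity against this attacker. It is undecidable in general, 2EXPTIME-complete when the number of switches per time unit is bounded, and EXPSPACE-complete when controllable actions are observable and blocking is allowed. We give a shorter, self-contained proof of this classification, treating weak and full opacity together. Undecidability follows because a word is determined by its set of subwords. The upper bounds need only the ordinary region and subset constructions. Both lower bounds come from one local check on the computation of a Turing machine. Separately, we show that the non-blocking problem with observable control, for which a 3EXPTIME bound was stated, is undecidable.

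## 1 Introduction

A real-time system may betray a secret through the dates of its actions. Opacity excludes this by requiring that every observation of a secret behaviour also has an innocent explanation. For timed automata (TAs) [1], opacity is undecidable when dates are observed exactly [5]. It is decidable when the attacker only has discrete-time precision [8].

André, Dépernet and Lefaucheux [2] added a controller to the latter setting, which they call *buffered observations*. Before each time interval, the controller announces a finite sequence of sets of actions, to be enabled one after the other. The question is whether some controller makes the system opaque.

**Contributions.** We reprove the classification of [2] at full strength (Theorems 1, 2 and 5), without using any of its lemmas. There are three simplifications.

1. *Undecidability.* In the reduction of [2], a run may read only part of the proposed solution of Post's problem. That proof needs a separator action, an alternation gadget, and two extra branches to cancel the partial readings. We instead let the automaton lose output letters. Partial readings then produce nothing new, and all three devices disappear.
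2. *Upper bound.* The proof in [2] tracks sets of pairs of a belief and a suffix of the announced sequence. It uses a time-distortion lemma and a Büchi game with two modes. We store the position in the sequence in the location of an ordinary TA, so the region theorem applies as it stands. What remains is a greatest fixed point and a graph search.
3. *Lower bound.* The reduction in [2] has gadgets for head movement, tape recitation, mutual exclusion and a doubly exponential countdown. Ours has two clocks, and checks only the initial configuration and one window of three cells.

Each argument covers weak and full opacity at once, so the inter-reducibility theorem of [2] is not needed.

One further statement of [2] places the *non-blocking* problem with observable control in 3EXPTIME. We do not reprove it, because under the definitions of [2] that problem is undecidable (Proposition 6). The other proofs do not depend on this correction.

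**Related work.** The closest work is [2]. From it we keep the choice of source problems, the test for simultaneously enabled actions, the final letter that selects one of two inclusions, and the remark that blocking is optimal under observable control. Control against an attacker who sees only the execution time is studied in [4, 9]. Without control, the EXPSPACE upper and lower bounds are due to [8] and [3] respectively.

The other ingredients are classical. Comparing morphic images in the subword order is the subject of Post embedding problems [6, 12]. Beliefs in games go back to Reif [15]. Detecting a faulty computation by one local check is the method of Meyer and Stockmeyer [13]. Hiding that check from a player appears in [15, 16] and, for timed control, in [14].

**Outline.** Section 2 fixes the definitions. Section 3 proves undecidability. Sections 4 and 5 treat bounded and observable strategies. Appendix A proves Proposition 6.

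## 2 Preliminaries

We use the model of [2] with lighter notation. We write $v\sqsubseteq w$ if $v$ is obtained by deleting letters from $w$, and put ${\downarrow}w=\{v\mid v\sqsubseteq w\}$. A word is *stutter-free* if its adjacent letters are distinct.

### 2.1 Timed automata

A TA $\mathcal A$ has finitely many locations, clocks and edges. One location is initial, some are *private* and some are *final*. Locations carry invariants, and edges carry guards and clock resets. Guards and invariants are conjunctions of comparisons of a clock with an integer written in binary. An edge either *emits* a letter of $\Sigma_o$ or is silent. Independently, it is either *controlled by* a letter of $\Sigma_c$ or uncontrollable.

The semantics is the usual dense-time one, so several edges may be taken at the same instant. A *run* starts in the initial location with all clocks at $0$ and stops at its first final location. It is *private* if it visits a private location, and *public* otherwise.

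We use the region theorem [1] in the following form. The configurations of a TA fall into finitely many *regions*. Their number is at most the number of locations times a factor exponential in the description of the clocks and constants. The regions are the states of a finite *region automaton*, computable in time polynomial in this bound and in the size of the TA. Every path of the TA projects to a path of the region automaton. Conversely, a path of the region automaton can be followed from *every* configuration of its first region.

### 2.2 Buffered observations

Time is divided into *rounds* $\{0\},(0,1),\{1\},(1,2),\dots$, numbered from $0$. Round $k$ has length $k\bmod 2$. The *trace* of a run that ends in round $k$ is $(w_0,\dots,w_k)$, where $w_i$ is the word emitted in round $i$. (In [2], this tuple is written as one word with separators.)

For example, a run that emits $a$ at time $0.3$ and $b$ at time $0.8$, and ends with $c$ at time $1$, has trace $(\varepsilon,ab,c)$.

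### 2.3 Control

A *plan* for a round is a sequence $S=S_1\cdots S_K$ of subsets of $\Sigma_c$, where $K\ge1$, and $K=1$ if the round is a single instant. A *sequential strategy* $\sigma$ maps each history $(w_0,\dots,w_{k-1})$ to a plan for round $k$. It is *$N$-sequential* if its plans have length at most $N$.

A run *follows* $S$ in round $(n,n+1)$ if there are switching times $n=t_0<t_1<\dots<t_K=n+1$ such that each controllable edge taken in this round during $(t_{j-1},t_j]$ has its label in $S_j$. This interval is *phase $j$*. In a round $\{n\}$, the labels must lie in $S_1$. A run is *$\sigma$-compatible* if it follows the plan given by $\sigma$ in each round. The switching times may depend on the run, but simultaneous edges always lie in the same phase.

Control is *observable* if each $\kappa\in\Sigma_c$ has a letter $a_\kappa\in\Sigma_o$ that is emitted by exactly the edges controlled by $\kappa$.

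### 2.4 Opacity of a controlled TA

Let $\mathit{Priv}^\sigma$ and $\mathit{Pub}^\sigma$ be the sets of traces of private and public $\sigma$-compatible runs. The strategy ensures *weak opacity* if $\mathit{Priv}^\sigma\subseteq\mathit{Pub}^\sigma$, and *full opacity* if the two sets are equal. It is *non-blocking* if it has a compatible run.

> **Weak (full) ∃SO problem**
> **Input:** a TA $\mathcal A$.
> **Problem:** does some sequential strategy ensure weak (full) opacity?

The problem ∃$N$-SSO asks for an $N$-sequential strategy, and ∃OSSO assumes observable control. The problems ∃NBSO, ∃NB$N$-SSO and ∃NBOSSO also require the strategy to be non-blocking.

## 3 Undecidability for unrestricted strategies

**Theorem 1.** *The weak and full versions of ∃SO and ∃NBSO are undecidable, even for TAs with one clock.*

**Proof.** We reduce from the modified Post correspondence problem, which is undecidable [11]. An instance consists of words $g_0,h_0\in\Delta^*$ and morphisms $g,h:I^*\to\Delta^*$. Writing
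$$G(u)=g_0\,g(u),\qquad H(u)=h_0\,h(u),$$
it asks whether $G(u)=H(u)$ for some $u\in I^*$. We duplicate every letter of $I$, so that a solvable instance has a stutter-free solution.

**Construction.** Let $\Sigma_c=I$, with $0\notin I$, and let $a$, $b$ and $!$ be fresh observable letters. The TA has one clock $x$, an initial location $\ell_0$, and two final locations $\mathsf{priv}$ and $\mathsf{pub}$. Only $\mathsf{priv}$ is private.

A *lossy path* for a word has one step per letter. Each step consists of two parallel uncontrollable edges, one emitting the letter and one silent.

The *$G$-reader* has locations $q_i$ for $i\in I\cup\{0\}$. From $\ell_0$, a silent uncontrollable edge with guard $x>0$, followed by a lossy path for $g_0$, leads to $q_0$. For each $j\in I$ with $j\ne i$, a silent edge controlled by $j$, followed by a lossy path for $g(j)$, leads from $q_i$ to $q_j$. The *$H$-reader* is built in the same way from $h_0$ and $h$. Every $q_i$ has two uncontrollable exits with guard $x<1$:

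| | exit emitting $a$ | exit emitting $b$ |
|---|---|---|
| $G$-reader | to $\mathsf{priv}$ | to $\mathsf{pub}$ |
| $H$-reader | to $\mathsf{pub}$ | to $\mathsf{priv}$ |

Finally, for all distinct $i,j\in I$, a two-edge *test* leads from $\ell_0$ to $\mathsf{priv}$. Its first edge is silent, is controlled by $i$, has guard $0<x<1$, and resets $x$. Its second edge is controlled by $j$, has guard $x=0$, and emits $!$.

**Correctness.** Every strategy is non-blocking, since a run can exit from $q_0$. All edges of a run are taken in $(0,1)$. So only the plan for this round matters, and we identify a trace with its word in this round.

A test can be completed exactly when some set of the plan contains two letters. In that case $!$ is a private trace that is not public, and opacity fails.

Otherwise, list the letters of the plan in order and merge equal neighbours. This gives a stutter-free word $u$, and every stutter-free word arises from some plan. We claim that the words emitted by the $G$-reader before its exit form exactly ${\downarrow}G(u)$.

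Indeed, let $v$ be the sequence of control labels along such a run. These labels respect the order of the plan. Consecutive labels differ, so they come from different positions of $u$. Hence $v\sqsubseteq u$, and the output is a subword of $G(v)\sqsubseteq G(u)$. Conversely, a run can read all of $u$, each letter in a corresponding phase, and cross the lossy paths in zero time with any losses it likes.

The same holds for $H$, so
$$\mathit{Priv}^\sigma=({\downarrow}G(u))\,a\ \cup\ ({\downarrow}H(u))\,b,\qquad
\mathit{Pub}^\sigma=({\downarrow}H(u))\,a\ \cup\ ({\downarrow}G(u))\,b .$$
Weak opacity gives $G(u)\sqsubseteq H(u)\sqsubseteq G(u)$, that is, $G(u)=H(u)$. This equality in turn gives full opacity. Thus each of the four problems has a positive answer exactly when the instance has a solution. ∎

## 4 Opacity with $N$-sequential strategies

**Theorem 2.** *The weak and full versions of ∃$N$-SSO and ∃NB$N$-SSO are 2EXPTIME-complete. Membership holds when $N$ is given in binary, and hardness holds for every fixed $N\geq1$.*

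### 4.1 One round as a timed automaton

We delete the edges leaving final locations, and record in each location whether a private location has been visited. We discard the trivial cases where the initial location is final or its invariant fails at time $0$.

Let $S=S_1\cdots S_K$ be a plan for a round of length $p\in\{0,1\}$. We define a TA $\mathcal A_{p,S}$ with two new clocks $y,z$. Let $\theta$ be the guard $z=0$ if $p=0$, and $y>0\wedge z<1$ if $p=1$.

- There are $K$ *layers*, each a copy of the locations and invariants of $\mathcal A$.
- Layer $j$ contains the edges of $\mathcal A$ that are uncontrollable or controlled by a letter of $S_j$, with $\theta$ added to their guards.
- For $j<K$, a silent edge with guard $\theta$ leads from each non-final location in layer $j$ to its copy in layer $j+1$, and resets $y$.

We start this TA from a configuration of $\mathcal A$, in layer $1$, with $y=z=0$. Its paths describe exactly the ways of following $S$ for one round. The layer changes are the switching times, and $y>0$ says that an edge of phase $j$ comes strictly after $t_{j-1}$. Unused switching times can be placed after the last edge, since the round is open.

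A configuration in a final location has *outcome* $\mathsf{priv}$ or $\mathsf{pub}$, according to the recorded bit. A non-final configuration with $z=p$ has as outcome its region in $\mathcal A$. Other configurations have no outcome. We form regions using the maximal constants of $\mathcal A$, and the constant $1$ for $y$ and $z$. The outcome then depends only on the region in $\mathcal A_{p,S}$.

A *belief* is a set of outcomes. Given a belief $B$, start the region automaton of $\mathcal A_{p,S}$ from the regions in $B$. Let $\mathrm{post}(B,p,S,w)$ be the set of outcomes of the states reached by emitting $w$.

For a nonempty history $\tau$, let $B_\sigma(\tau)$ be the set of outcomes of its last round, over all $\sigma$-compatible executions (finished or not) that show $\tau$. For the empty history, let it consist of the initial region. By definition,
$$\tau\in\mathit{Priv}^\sigma\iff\mathsf{priv}\in B_\sigma(\tau),\qquad
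\tau\in\mathit{Pub}^\sigma\iff\mathsf{pub}\in B_\sigma(\tau).\tag{1}$$

**Lemma 3.** *If $\tau$ has $k$ rounds, then $B_\sigma(\tau,w)=\mathrm{post}(B_\sigma(\tau),\,k\bmod2,\,\sigma(\tau),\,w)$.*

**Proof.** For $\subseteq$, project the last round of an execution to the region automaton.

For $\supseteq$, take a region path that starts in some $r\in B_\sigma(\tau)$, emits $w$ and reaches an outcome. Some compatible execution showing $\tau$ ends in a configuration of $r$. By the region theorem, the path can be followed from that very configuration. The concatenation is compatible, because switching times are chosen separately in each round. ∎

### 4.2 Solving the game on beliefs

A *position* is a pair $(B,p)$ of a belief and a round length. The initial position consists of the initial belief and $p=0$. The *successors* of $(B,p)$ under a plan $S$ are the positions $(\mathrm{post}(B,p,S,w),1-p)$ for $w\in\Sigma_o^*$. Here plans have length at most $N$, and length $1$ if $p=0$.

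For weak opacity, a position *leaks* if its belief contains $\mathsf{priv}$ but not $\mathsf{pub}$. For full opacity, it leaks if its belief contains exactly one of them.

Call a set of non-leaking positions *closed* if each member has a plan whose successors all lie in the set. A union of closed sets is closed, so there is a greatest one, $\mathit{Win}$. A plan is *safe* at a position of $\mathit{Win}$ if all its successors lie in $\mathit{Win}$.

**Lemma 4.** *Some $N$-sequential strategy ensures opacity if and only if the initial position is in $\mathit{Win}$. It can be chosen non-blocking if and only if, in addition, a path using safe plans leads from the initial position to a belief containing $\mathsf{priv}$ or $\mathsf{pub}$.*

**Proof.** Suppose that $\sigma$ ensures opacity. By (1) and Lemma 3, the positions $(B_\sigma(\tau),|\tau|\bmod2)$ form a closed set. They therefore lie in $\mathit{Win}$, and the plans of $\sigma$ are safe. The trace of any compatible run gives the required path.

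Conversely, choose a safe plan at each position of $\mathit{Win}$. If a path is given, take a shortest one. It repeats no position, so we may choose its plans along it. Let $\sigma$ track the position using $\mathrm{post}$ and play the chosen plan. By Lemma 3 and (1), $\sigma$ ensures opacity, and the path yields a compatible run. ∎

**Proof of the upper bound in Theorem 2.** There are $2^{2^{\mathrm{poly}(|\mathcal A|)}}$ positions and at most $N2^{N|\Sigma_c|}$ plans. Each $\mathcal A_{p,S}$ has at most $N2^{\mathrm{poly}(|\mathcal A|)}$ regions. The subset construction on its region automaton lists all successors of a position under $S$.

We obtain $\mathit{Win}$ from the non-leaking positions by repeatedly deleting any position for which every plan has a successor outside the current set. A graph search then tests the path condition. The total time is $2^{N\cdot2^{\mathrm{poly}(|\mathcal A|)}}$, which is doubly exponential in $|\mathcal A|+\log N$. ∎

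### 4.3 Hardness

Every language in 2EXPTIME is decided by a one-tape alternating Turing machine that uses exponential space and halts on all branches [7]. Fix such a machine and an input of length $n\ge1$. We use the following standard normal form.

- The tape has $M=2^{\mathrm{poly}(n)}\geq n+3$ cells. The first and last cells are blank and are never visited.
- An existential or universal state $q$ only changes the state, to one of two successors $q^0,q^1$. All other non-halting states are deterministic.

We make the accepting state idle forever. The input is then accepted exactly when the existential player can avoid the rejecting state.

**A writing game.** Let $\Gamma$ be the set of cell contents, that is, tape symbols $s$ and pairs $(q,s)$ marking the head. For a bit $b$ and a cell $\beta$ with neighbours $\alpha,\gamma$, define
$$F_b(\alpha,\beta,\gamma)=\begin{cases}
\emptyset&\text{if }\beta=(q,s),\ q\text{ rejecting},\\
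\{(q^0,s),(q^1,s)\}&\text{if }\beta=(q,s),\ q\text{ existential},\\
\{(q^b,s)\}&\text{if }\beta=(q,s),\ q\text{ universal},\\
\{\text{the next content of the cell}\}&\text{otherwise.}
\end{cases}$$
The value on windows with several heads is irrelevant.

At each step $t=1,2,\dots$, Writer chooses $c_t\in\Gamma$, and then her opponent chooses a bit $b_t$. Writer wins if

- **(C1)** $c_1\cdots c_{M+1}$ is the initial configuration followed by a blank, and
- **(C2)** $c_{t+M}\in F_{b_t}(c_{t-1},c_t,c_{t+1})$ for all $t\ge2$.

These conditions force Writer to spell out successive configurations. She makes an existential choice when she writes the head cell of the new configuration. Her opponent makes a universal choice with the bit that follows the head cell of the old one, and the other bits have no effect. The choices are thus made in the order of the computation, and Writer gets stuck exactly when the rejecting state has appeared. Hence she has a winning strategy if and only if the input is accepted.

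**The automaton.** Let $\Sigma_c=\Gamma$ and $\Sigma_o=\{0,1,?,!\}$. The locations $\ell_0$, $\mathsf{priv}$ and $\mathsf{pub}$ play the same roles as in Section 3. There are two clocks $x,z$. Every edge requires $z=1$ and resets $z$, so the $t$-th edge is taken at time $t$. An edge whose output is not specified below comes in two copies, emitting $0$ and $1$.

1. *Waiting.* The location $\ell_0$ has an uncontrollable loop.
2. *Forcing a move.* An uncontrollable edge from $\ell_0$ to $\mathsf{priv}$ emits $?$. For each $c\in\Gamma$, an edge from $\ell_0$ to $\mathsf{pub}$ controlled by $c$ also emits $?$.
3. *Checking (C1).* At each time $t\le M+1$, every letter other than the prescribed $c_t$ controls an edge from $\ell_0$ to $\mathsf{priv}$ that emits $!$. The guards $x=1,\dots,x=n+1$ and $n+2\le x\le M+1$ suffice, since the last range is blank.
4. *Checking (C2).* For each $(\alpha,\beta,\gamma,b)$, a fresh path of three edges controlled by $\alpha,\beta,\gamma$ leaves $\ell_0$. Its middle edge emits $b$ and resets $x$. Its last location has an uncontrollable loop. From there, each $\delta\notin F_b(\alpha,\beta,\gamma)$ controls an edge to $\mathsf{priv}$ that has guard $x=M$ and emits $!$.

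This TA is constructed in polynomial time.

**Proof of the lower bound in Theorem 2.** A strategy matters only through the set $E(b_1\cdots b_{t-1})\subseteq\Gamma$ that it enables at time $t$ after seeing these bits. Every such function $E$ comes from a $1$-sequential strategy.

The trace $b_1\cdots b_{t-1}?$ is always private, and it is public exactly when $E(b_1\cdots b_{t-1})\neq\emptyset$. All other traces end in $!$ and are never public. So every strategy is non-blocking, and weak and full opacity mean the same thing: *all values of $E$ are nonempty, and no compatible run emits $!$.*

Suppose this holds, and let Writer always play some enabled letter. A violation of (C1) or (C2) would give, by item 3 or 4, a compatible run emitting $!$. So Writer wins.

Conversely, given a winning strategy of Writer, enable only the letter she plays. A compatible run emitting $!$ would exhibit a violation in a play of that strategy. So opacity holds. ∎

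## 5 Opacity with observable sequential strategies

**Theorem 5.** *The weak and full versions of ∃OSSO are EXPSPACE-complete.*

**Proof.** Let $\sigma_\emptyset$ be the strategy that enables nothing, and let $U$ be the set of traces containing no letter $a_\kappa$. The runs with trace in $U$ are exactly those without controllable edges, and they are compatible with every $\sigma$. Hence
$$\mathit{Priv}^{\sigma_\emptyset}=\mathit{Priv}^\sigma\cap U,\qquad \mathit{Pub}^{\sigma_\emptyset}=\mathit{Pub}^\sigma\cap U .$$
As observed in [2], it therefore suffices to test $\sigma_\emptyset$.

Join the region automata of $\mathcal A_{0,\emptyset}$ and $\mathcal A_{1,\emptyset}$ as follows. From each state whose outcome is a region $r$, add a transition labelled by a round separator to the starting state for $r$ in the other automaton. Accept on outcome $\mathsf{priv}$, or on outcome $\mathsf{pub}$. By Lemma 3 and (1), this gives nondeterministic finite automata of exponential size for the two trace sets. Inclusion of such automata is decidable in space polynomial in their size, by an on-the-fly subset construction. This proves membership.

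For hardness, take a deterministic exponential-space machine in Section 4.3, so that bits play no role. We build a TA without controllable edges that emits one letter of $\Gamma$ per time unit and may stop only on a rejecting head cell. Its private branch emits all words that end in such a cell. Its public branch emits those among them that contain a violation of (C1) or (C2). It finds the violation as in items 3 and 4, with each checking edge now emitting the letter that controlled it. While waiting, and after the violation, it emits arbitrary letters.

Every public trace is private. The words without a violation are exactly the prefixes of the computation. So the TA is opaque, weakly or fully, exactly when the machine does not reject. ∎

The situation changes if the strategy must be non-blocking.

**Proposition 6.** *The weak and full versions of ∃NBOSSO are undecidable.*

The proof is in Appendix A. The 3EXPTIME argument of [2, Appendix F] assumes that, under observable control, the regions reachable after a given word do not depend on the strategy. However, the plans $\{a,b\}$ and $\{a\}\{b\}$ both permit the word $ab$, and only the first permits its two letters at the same instant. A clock detects this difference, while the attacker cannot.

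## 6 Conclusion

The table summarises the results. Each entry holds for weak and for full opacity.

| Strategies | Blocking allowed | Non-blocking |
|---|---|---|
| Sequential | undecidable (Theorem 1) | undecidable (Theorem 1) |
| $N$-sequential | 2EXPTIME-complete (Theorem 2) | 2EXPTIME-complete (Theorem 2) |
| Observable | EXPSPACE-complete (Theorem 5) | undecidable (Proposition 6) |

Both undecidability proofs test whether actions are enabled at the same instant. It would be interesting to know what happens when consecutive edges must be separated by a positive delay.

## References

1. R. Alur and D. L. Dill. A theory of timed automata. *Theoretical Computer Science* 126(2):183–235, 1994.
2. É. André, S. Dépernet and E. Lefaucheux. Buffered control for opacity in timed automata. *CONCUR*, 2026. Extended version: arXiv:2606.28170.
3. É. André, S. Dépernet and E. Lefaucheux. The bright side of timed opacity. arXiv:2408.12240.
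4. É. André, M. Duflot, L. Laversa and E. Lefaucheux. Execution-time opacity control for timed automata. *Software and Systems Modeling*, 2026.
5. F. Cassez. The dark side of timed opacity. *ISA*, LNCS 5576, 21–30, 2009.
6. P. Chambart and Ph. Schnoebelen. Post embedding problem is not primitive recursive, with applications to channel systems. *FSTTCS*, 2007.
7. A. K. Chandra, D. C. Kozen and L. J. Stockmeyer. Alternation. *Journal of the ACM* 28(1):114–133, 1981.
8. W. Deng, D. Qiu and J. Yang. New insights into opacity verification in timed discrete-event systems. *Automatica* 186:112869, 2026.
9. S. Dépernet and E. Lefaucheux. Execution-time opacity in (controllable) timed automata is hard. arXiv:2610.15478, 2026.
10. J. Engelfriet and G. Rozenberg. Fixed point languages, equality languages, and representation of recursively enumerable languages. *Journal of the ACM* 27(3), 1980.
11. J. E. Hopcroft and J. D. Ullman. *Introduction to Automata Theory, Languages, and Computation*. Addison-Wesley, 1979.
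12. P. Karandikar and Ph. Schnoebelen. Generalized Post embedding problems. arXiv:1109.1691.
13. A. R. Meyer and L. J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. *SWAT*, 125–129, 1972.
14. H.-J. Peter and B. Finkbeiner. The complexity of bounded synthesis for timed control with partial observability. *FORMATS*, LNCS 7595, 204–219, 2012.
15. J. H. Reif. The complexity of two-player games of incomplete information. *Journal of Computer and System Sciences* 29(2):274–301, 1984.
16. J. Rintanen. Complexity of planning with partial observability. *ICAPS*, 345–354, 2004.

## A Proof for non-blocking observable strategies

We prove Proposition 6. The idea is to hide a letter in the choice of which observed actions are simultaneous.

**The instance.** Take an instance of the modified Post problem as in Section 3. Insert a new letter $\#$ after every letter of its words, so that all $G(v)$ and $H(v)$ are stutter-free. Add $\#$ and a new letter $\diamond$ to $\Delta$. Let $\Delta'$ be a primed copy of $\Delta$, and let $D=\Delta\cup\Delta'$. In the manner of the twin shuffle [10], consider the regular language
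$$\Lambda=g_0\,h_0'\ \{g(i)\,h(i)'\mid i\in I\}^*\ \diamond\,\diamond' .$$
Let $\pi$ erase the primed letters. Let $\pi'$ erase the unprimed letters and remove the primes.

The instance is solvable exactly when $\pi(u)=\pi'(u)$ for some $u\in\Lambda$. For $u\in\Lambda$, the words $\pi(u)$, $\pi'(u)$ and $u$ are nonempty and stutter-free. A prefix of a word of $\Lambda$ that ends in $\diamond'$ lies in $\Lambda$.

**Patterns.** Let $C=D\cup\{\vdash,\dashv\}$ and $\Sigma_c=C\cup\{e\}$, with three fresh letters. Each controllable edge emits its own label, and uncontrollable edges emit other letters, so control is observable. One clock confines all edges to $(0,1)$. A second clock can force a factor $w$ to be read at a single instant, which we write $[w]$. A *pattern* is a word with such brackets. It is executable under a plan exactly when its brackets and its unbracketed letters can be assigned, in non-decreasing order, to phases that enable them.

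For $c\in C$, put $P_c=\Sigma_c\setminus\{c\}$. Let $\lambda$ list the letters of $C$ once each, and let $\lambda_c$ be $\lambda$ without $c$. Let $W_c$ be the word $\lambda e\lambda$ with brackets around the factor strictly between the two occurrences of $c$. The letter set of that factor is $P_c$.

Below, $v=v_1\cdots v_m$ ranges over the nonempty stutter-free words on $D$. Put $v_0={\vdash}$ and $v_{m+1}={\dashv}$, and define
$$\begin{aligned}
X(v)&=\textstyle\prod_{j=0}^{m+1}\,[\lambda_{v_j}\lambda_{v_j}e\,\lambda_{v_j}],\\
Y(v)&=\lambda_{v_0}\,[\lambda_{v_0}e]\ \Big(\textstyle\prod_{j=1}^{m+1}[\lambda_{v_{j-1}}\lambda_{v_j}]\,[\lambda_{v_j}e]\Big)\ \lambda_{v_{m+1}},\\
Z(v)&=[\lambda_\vdash e]\ W_{v_1}\cdots W_{v_m}\ [\lambda_\dashv e].
\end{aligned}$$
The patterns $X(v)$ and $Y(v)$ show the same word, and this word determines $v$. The word shown by $Z(v)$ reveals exactly $|v|$. Let $\bar Z(v)$ be $Z(v)$ with an uncontrollable edge after each $W_{v_j}$, emitting a fresh letter that reveals $v_j$ up to its prime.

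**The automaton.** The TA has the following branches, each of which needs only finitely many locations. A branch ends with an uncontrollable edge that emits the number of its test.

| Test | Private branch | Public branch |
|---|---|---|
| 0 | $[\lambda e]$ | none |
| 1 | $X(v)$ | $Y(v)$ |
| 2 | $Z(v)$ | $Z(v)$, with $v$ a prefix of a word of $\Lambda$ |
| 3 | $Z(v)$ | $Z(v)$, with $v$ ending in $\diamond'$ |
| 4 | $\bar Z(v)$, with $v\in\Delta^+$ | $\bar Z(v)$, with $v\in\Delta'^+$ |
| 5 | $\bar Z(v)$, with $v\in\Delta'^+$ | $\bar Z(v)$, with $v\in\Delta^+$ |

We also add a private copy of every public branch, so that weak and full opacity coincide.

**From a strategy to a solution.** Consider the plan for $(0,1)$ of a non-blocking strategy that ensures opacity. By test 0, none of its sets is $\Sigma_c$. A bracket with letter set $P_c$ or $C$ therefore needs a phase with exactly that set.

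Some run exists, and it belongs to one of tests 1–5. So the plan contains a subsequence $P_\vdash P_dP_\dashv$ with $d\in D$. Between the first $P_\vdash$ and the last $P_\dashv$, list the indices $d\in D$ of the phases $P_d$, and merge equal neighbours. This gives a nonempty stutter-free word $u=u_1\cdots u_k$. As in Section 3, if any pattern for $v$ is executable, then $v\sqsubseteq u$.

The pattern $X(u)$ is executable, so by test 1 the pattern $Y(u)$ is too. For $c\ne d$, the letter set of $\lambda_c\lambda_d$ is $C$. The plan therefore contains the subsequence
$$P_\vdash\ C\ P_{u_1}\ C\ \cdots\ C\ P_{u_k}\ C\ P_\dashv .\tag{2}$$
Consequently all four patterns are executable for every $v\sqsubseteq u$. In particular, the phases $C$ supply the unbracketed letters of each $W_{v_j}$.

The only subword of $u$ of length $k$ is $u$ itself. Tests 2 and 3, applied to $Z(u)$, thus give $u\in\Lambda$. Test 4, applied to $v=\pi(u)$, gives $\pi(u)\sqsubseteq\pi'(u)$. Test 5 gives the converse in the same way. So the instance is solvable.

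**From a solution to a strategy.** Let $u\in\Lambda$ satisfy $\pi(u)=\pi'(u)$, and play the plan (2). Test 0 is not executable, and a pattern for $v$ is executable exactly when $v\sqsubseteq u$. Hence the strategy is non-blocking, and test 1 does not leak. In tests 2 and 3, a private run for $v$ is matched by the prefix and the suffix of $u$ of length $|v|$, respectively. Tests 4 and 5 do not leak, because a word of $\Delta^+$ is a subword of $u$ exactly when its primed copy is. So the strategy ensures opacity. ∎
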